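# Integration of Grassmann variables with all Efetov–Wegner terms on flat and curved superspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an integration formula in eigenvalue–angle coordinates, including all Efetov–Wegner terms, for flat and curved superspaces of arbitrary rank in each of the ten symmetry classes. The integrand need not be invariant. The terms come from the matrices whose zero eigenvalues form a block of superdimension zero. All coefficients equal one, apart from one explicit constant for the orthosymplectic symmetric supermatrices. We also extend the differential operator of Kieburg, Kohler and Guhr from the regular orbits to all orbits in the formula. As applications, we express the supermatrix Bessel function of $\mathrm{UOSp}(n/2m)$ and all its boundary terms through ordinary matrix Bessel functions, and we decide which of the flat spaces admit a Cauchy-like integral theorem.

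## I. Introduction

Supersymmetric calculations in random matrix theory often end with the diagonalization of a supermatrix. This change of variables is singular where a bosonic and a fermionic eigenvalue meet, and the Berezinian alone gives a wrong result. The corrections are called Efetov–Wegner terms. Their oldest instances are the integral theorems of Parisi and Sourlas [1], Efetov [2] and Wegner [3], in which an invariant function integrates to its value at the origin.

Kieburg, Kohler and Guhr [4, Theorem II.1] replaced the integral of an invariant function $F$ over $2L$ Grassmann variables by a differential operator. In the normalization used below, their theorem reads

$$\int F\,d\eta=\frac{1}{L!(4\pi)^L}\sum_{l=0}^L\binom Ll(-\Delta_C)^{L-l}\Delta_{S,r}^{\,l}F(s).\tag{1.1}$$

Here $s$ stands for the radial variables, $\Delta_C$ is the Laplacian in the commuting variables and $\Delta_{S,r}$ is the radial part of the full Laplacian. The formula needs a flat space and an invariant integrand, and its coefficients are singular where the Efetov–Wegner terms live. In Ref. [4] these terms are extracted for $\mathrm U(1/1)$ and $\mathrm{UOSp}(2/2)$. Their determination in general, the extension to curved superspaces and a formula for the orthosymplectic Bessel functions are named there as goals.

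The closest later result is due to Kieburg [5]. For Hermitian supermatrices of any size, he found all terms for the product of an invariant function and a plane wave, in determinantal form. General transformation rules were given by Rothstein, by Bundschuh, and by Alldridge, Hilgert and Palzer [6]. Boundary terms have been evaluated on several spaces of small rank [7,8], where they already appear as contributions of singular orbits. To our knowledge, the Hermitian case is the only one settled in arbitrary rank.

We obtain all terms in arbitrary rank, for arbitrary integrands, on flat and curved spaces from each of Zirnbauer's ten classes [9]. Harish-Chandra's method of descent reduces the problem to a neighbourhood of the origin. Scaling then leaves at most one unknown number, which we compute with a Gaussian.

In Sec. II we introduce the spaces and extend Eq. (1.1) to singular orbits. The integration formula is proved for flat spaces in Sec. III and for curved spaces in Sec. IV. Sec. V contains the applications and Sec. VI discusses the scope of the results. One elementary integral is evaluated in Appendix A.

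## II. Integration of Grassmann variables over orbits

Our supermanifolds have a real body and complex valued superfunctions. We use the inverse function theorem and the change of variables formula for compactly supported integrands [10]. Eigenvalue conditions on a supermatrix always refer to its body.

A class consists of a superspace $W=W_{nm}$, a Lie superalgebra $\mathfrak k\subset\mathfrak{gl}(W)$ and a space of supermatrices $\mathfrak p\subset\mathfrak{gl}(W)$. In the table, $N=N(n,m)=n-2m/\beta$, and $d=d(n,m)$ is the superdimension of $\mathfrak p$, that is, its even minus its odd dimension.

| class | $W$ | $\mathfrak k$ and $\mathfrak p$ | $\beta$ | $\gamma_1,\gamma_2$ | $\mu_1,\mu_2$ | $d$ |
|---|---|---|---|---|---|---|
| A/A | $\mathbb C^{n\vert m}$ | both $\mathfrak{gl}(W)$ | 2 | 1, 1 | – | $N^2$ |
| AI/AII | $\mathbb C^{n\vert 2m}$ | $\mathfrak{osp}(W)$, symmetric supermatrices | 1 | 1, 2 | – | $N(N+1)/2$ |
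| D/C | $\mathbb C^{2n\vert 2m}$ | both $\mathfrak{osp}(W)$ | 2 | 2, 2 | 0, 2 | $N(2N-1)$ |
| AIII/AIII | $\mathbb C^{n\vert m}\oplus\mathbb C^{n\vert m}$ | diagonal and off-diagonal blocks of $\mathfrak{gl}(W)$ | 2 | 2, 2 | 1, 1 | $2N^2$ |
| BDI/CII | $\mathbb C^{n\vert 2m}\oplus\mathbb C^{n\vert 2m}$ | the same blocks of $\mathfrak{osp}(W)$ | 1 | 2, 4 | 0, 3 | $N^2$ |
| CI/DIII | $\mathbb C^{n\vert 2m}\oplus\mathbb C^{n\vert 2m}$ | the same blocks of $\mathfrak{osp}(W)$ | 1 | 2, 4 | 1, 1 | $N(N+1)$ |

The two summands are orthogonal for BDI/CII. For CI/DIII they are isotropic, and the bilinear form is skew on the even part of $W$. Reversing the parity of $W$ gives the remaining classes AII/AI, C/D, CII/BDI and DIII/CI. This exchanges $(n,\gamma_1,\mu_1)$ with $(m,\gamma_2,\mu_2)$ and $\beta$ with $4/\beta$, while the values of $N$ and $d$ are kept. Since $N$ is an integer, we always have $d\ge0$.

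Let $K=K_{nm}$ be the supergroup of $\mathfrak k$ whose body $K_0$ consists of all even unitary maps preserving the form and the summands. Fix a Wick rotation $\psi\in\,]0,\pi[$. The flat space $P=P_{nm}$ consists of the $\sigma\in\mathfrak p$ with body $\mathrm{diag}(\sigma_1,e^{i\psi}\sigma_2)$, where $\sigma_1$ and $\sigma_2$ are Hermitian. It has $2L$ Grassmann variables $\eta$. The supermatrix spaces of Ref. [4] are A/A, AI/AII and AII/AI.

All measures are normalized in the same way. On each subspace of $\mathfrak p$ or $\mathfrak k$ used below, write $\mathrm{Str}\,X^2=u^2-v^2+q(\eta)$. Here $u$ and $v$ are orthonormal coordinates on the Hermitian boson–boson and fermion–fermion blocks. We put

$$dX=\prod du\,\prod(-i\,dv)\,d\eta,\qquad\int e^{-\pi q(\eta)}d\eta=1.\tag{2.1}$$

This measure is multiplicative for orthogonal sums. On $P$ the coordinates $v$ run over $e^{i\psi}\mathbb R$. For even $\kappa\in\mathfrak p$ and a positive multiple $\lambda$ of $ie^{-i\psi}$ we have

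$$\int_Pe^{-\pi\lambda\,\mathrm{Str}\,\sigma^2+\mathrm{Str}\,\sigma\kappa}d\sigma=\lambda^{-d/2}e^{\mathrm{Str}\,\kappa^2/4\pi\lambda}.\tag{2.2}$$

On a coset space $K/H$ we use the chart $X\mapsto e^{iX}H$, $X\in\mathfrak h^\perp$, with real $u$ and $v$. As $H$ preserves $dX$, there is a unique invariant measure $dk$ equal to $dX$ at the base point. For $M\subset H\subset K$, the integral over $K/M$ is the iterated integral over $K/H$ and $H/M$, because both are invariant and they agree at the base point; compare Ref. [11]. All odd dimensions are even, so no signs arise.

The space $W$ is a sum of $n$ even blocks $W_{10}$ of dimension $\gamma_1$ and $m$ odd blocks $W_{01}$ of dimension $\gamma_2$. On each kind of block we fix a Hermitian $e\in\mathfrak p$ with $e^2=1$, taking $e=1$ in the classes without $\mu_1,\mu_2$. The radial matrices are

$$s=\mathrm{diag}(x_1e,\dots,x_ne,y_1e,\dots,y_me),\qquad y_j=e^{i\psi}t_j,\quad x_i,t_j\in\mathbb R.$$

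By the ordinary normal forms, every point of the body of $P$ is $K_0$-conjugate to a radial matrix.

The complements in $\mathfrak k$ and $\mathfrak p$ of the centralizer of all $s$ split orthogonally into root spaces $\mathfrak k_\alpha$ and $\mathfrak p_\alpha$, on which $(\mathrm{ad}\,s)^2=\alpha(s)^2$. The even roots are $x_i-x_j$ and $y_i-y_j$, $i<j$, with dimensions $\beta$ and $4/\beta$. The odd roots are $x_i-y_j$, with dimension 2. In the classes with $\mu_1,\mu_2$ there are also the corresponding sums, with the same dimensions, and the even roots $2x_i$ and $2y_j$, with dimensions $\mu_1$ and $\mu_2$.

The map $X\mapsto i[X,s]$ is $\alpha(s)$ times a fixed isometry $\mathfrak k_\alpha\to\mathfrak p_\alpha$. Its Berezinian for the measures (2.1) is therefore

$$J_\alpha(s)=|\alpha(x)|^{\dim\mathfrak p_\alpha},\qquad\big(e^{i\psi}|\alpha(t)|\big)^{\dim\mathfrak p_\alpha},\qquad\alpha(s)^{-2}\tag{2.3}$$

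for even roots in $x$, even roots in $y$ and odd roots, respectively.

For $0\le a\le n$ and $0\le b\le m$, let $C_{ab}$ be the set of radial matrices in which the last $a$ of the $x_i$ and the last $b$ of the $t_j$ vanish, while the others are nonzero and strictly decreasing. In the classes with $\mu_1,\mu_2$ they are also required to be positive. All $s\in C_{ab}$ have the same stabilizer $M_{ab}\supset K_{ab}$. We define

$$J_{ab}(s)=\prod_{\alpha(s)\neq0}J_\alpha(s),\qquad\mathcal O_{ab}G(s)=\int_{K/M_{ab}}G(ksk^{-1})\,dk.\tag{2.4}$$

The orbits are compact, so $\mathcal O_{ab}$ involves no boundary terms. By Eq. (2.1), the measure on $C_{ab}$ is $ds=\prod\sqrt{\gamma_1}\,dx_i\prod(-i\sqrt{\gamma_2}\,dy_j)$. If $nm=0$, there are no Grassmann variables, and Weyl's formula $\int G\,d\sigma=\int J_{00}\,\mathcal O_{00}G\,ds$ holds [12].

The first lemma separates small eigenvalues from large ones. Fix $n'\le n$, $m'\le m$ and $\rho>0$. Let $H\subset K$ be the block diagonal subgroup for

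$$W=W_{n-n',0}\oplus W_{0,m-m'}\oplus W_{n'm'}.$$

Let $Z$ be the set of $z=\sigma''\oplus\sigma'$, where all eigenvalues of $\sigma''\in P_{n-n',0}\times P_{0,m-m'}$ have modulus $>\rho$ and all eigenvalues of $\sigma'\in P_{n'm'}$ have modulus $<\rho$. The matrix $\sigma''$ contains no Grassmann variables. We call a root outer if it belongs to none of the three blocks.

**Lemma 2.1 (Descent).** *The map $(k,z)\mapsto kzk^{-1}$ is an isomorphism from $K\times_HZ$ onto an open set $\Omega\subset P$, and $d\sigma=j(z)\,dk\,dz$. The function $j$ is $H$-invariant, and $j(s)$ is the product of the $J_\alpha(s)$ over the outer roots. There is a continuous linear map $G\mapsto\tilde G$ from $C_c^\infty(\Omega)$ to $C_c^\infty(Z)$ such that*

$$\int G\,d\sigma=\int\tilde G\,dz,\qquad j(s)\int_{K/M}G(ksk^{-1})\,dk=\int_{H/M}\tilde G(hsh^{-1})\,dh\tag{2.5}$$

*for every radial $s\in Z$ with stabilizer $M$.*

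**Proof:** On the body the map is injective, because the three summands are recovered from the spectral subspaces and the grading.

The differential at $(1,z)$ is $(X,\dot z)\mapsto i[X,z]+\dot z$ with $X\in\mathfrak h^\perp$. The two terms are orthogonal, since $[z,\dot z]\in\mathfrak h$. Every point of the body of $Z$ is conjugate under the body of $H$ to a radial matrix, and no outer root vanishes there. Indeed, an even outer root combines two numbers of different modulus. An odd one combines a number in $\mathbb R$ with a number in $e^{i\psi}\mathbb R$, not both zero. Hence the map is an open embedding.

By invariance, the measures may be compared at $k=1$. So $j(z)$ is the Berezinian of $X\mapsto i[X,z]$, which has the stated properties.

Choose a finite partition of unity $\chi_\nu$ on $K/H$ and local sections $k_\nu$ of $K\to K/H$. Put

$$\tilde G(z)=j(z)\sum_\nu\int_{K/H}\chi_\nu\,G(k_\nu zk_\nu^{-1})\,dk.$$

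The first identity in (2.5) is a change of variables with compact support. The second is the iterated integration over $K/H$ and $H/M$. $\square$

We now perform the Grassmann integrations in $\mathcal O_{ab}$. Let $Y$ be the set of matrices $z=s\oplus\sigma'$ obtained by filling the zero block of $s\in C_{ab}$ with $\sigma'\in P_{ab}$. The eigenvalues of $\sigma'$ are required to be smaller in modulus than all nonzero eigenvalues of $s$.

The proof of Lemma 2.1 shows that $K\times_{M_{ab}}Y\to P$ is an open embedding. Its Berezinian $j$ is the invariant function given on radial matrices by the product of the $J_\alpha$ over all roots not belonging to $P_{ab}$. On the body we have $j=j_0V^{-2}$. Here $j_0$ is the Jacobian of the underlying ordinary map, and $V$ is the product of the odd roots not belonging to $P_{ab}$, evaluated at the eigenvalues.

Put $\Delta_Y=j^{-1}\,\mathrm{div}\,j\,\mathrm{grad}$, with respect to $\mathrm{Str}\,z^2$. Let $\delta(\eta')$ be the product of all Grassmann variables of $\sigma'$, normalized to integral one. For a function $g$ of the commuting variables, let $\overline g$ be its mean over $K_0$, multiplied by the volume of the body of $K/M_{ab}$ in the normalization (2.1).

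**Theorem 2.2.** *For all $a,b$ and every smooth function $g$ of the commuting variables of $P$,*

$$\mathcal O_{ab}\,g(s)=\frac1{L!(4\pi)^L}\sum_{l=0}^L\binom Ll\,\Delta_Y^{\,l}\Big[\delta(\eta')\,V^2\;\overline{(-\Delta_C)^{L-l}g}\Big]\Big|_{\sigma'=0}.\tag{2.6}$$

**Proof:** Let $\Delta_S$ be the Laplacian of $\mathrm{Str}\,\sigma^2$ on $P$, so that $\Delta_S-\Delta_C$ is its Grassmann part. We start, as in Ref. [4], from

$$\int T\,d\eta=\frac1{L!(4\pi)^L}(\Delta_S-\Delta_C)^LT\,\Big|_{\eta=0}.\tag{2.7}$$

Both sides pick out the top coefficient of $T$, and the constant follows from Eq. (2.1). The coefficients of $T$ may be distributions.

An $M_{ab}$-invariant $\theta$ on $Y$ extends to an invariant $T$ by $T(kzk^{-1})=\theta(z)$. Since $[\mathfrak m_{ab}^\perp,z]$ is the orthogonal complement of the tangent space of $Y$, the gradient of $T$ is $(0,\mathrm{grad}\,\theta)$ in the coordinates $(k,z)$. Taking the divergence for $j\,dk\,dz$ shows that $\Delta_ST$ extends $\Delta_Y\theta$. This is an identity of differential operators, so it also holds for distributions.

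Take $\theta=\varphi(s)\delta(\sigma')$ with $\varphi\in C_c^\infty(C_{ab})$. Then

$$\int Tg\,d\sigma=\int J_{ab}\,\varphi\,\mathcal O_{ab}g\,ds.$$

We evaluate the left side again with Eq. (2.7) and the binomial theorem. With $g_l=(-\Delta_C)^{L-l}g$ and $P_0,Y_0$ the bodies, the $l$-th term contains

$$\int_{P_0}(\Delta_S^lT)\big|_{\eta=0}\;g_l=\int_{Y_0}j_0\,(\Delta_Y^l\theta)\big|_{\eta'=0}\;\overline{g_l}=\int_Yj\,(\Delta_Y^l\theta)\,\delta(\eta')V^2\,\overline{g_l}\;dz.$$

The operator $\Delta_Y$ is symmetric for $j\,dz$, and $\theta$ has compact support. We move $\Delta_Y^l$ to the other factor and integrate over $\sigma'$. As $\varphi$ is arbitrary, Eq. (2.6) follows. $\square$

We also need the volumes $v_{ab}=\int_{K/M_{ab}}dk$. We call $P_{nm}$ *exceptional* if its class is AI/AII or AII/AI and $N=-1$. These are the spaces of $\mathrm{UOSp}(2k-1/2k)$-symmetric supermatrices. The following argument is the standard one of supersymmetric localization [13].

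**Lemma 2.3.** *Let $d(n,m)=d(a,b)=0$ and $(a,b)\ne(n,m)$. Then $v_{ab}=0$, unless $P_{nm}$ is exceptional and $(a,b)=(n-1,m-1)$.*

**Proof:** We choose an odd $Q\in\mathfrak k$ with $Q^2=0$. In $\mathfrak{gl}(p\vert q)$, we map $\min(p,q)$ odd basis vectors to distinct even ones. In an orthosymplectic algebra, we use this element on a largest isotropic subspace of the form $\mathbb C^{l\vert l}$ and on its dual. If $\mathfrak k$ has two factors, we do this in both. The space $\ker Q/\mathrm{im}\,Q$, formed in $W$, is then zero for $N=0$. For $N=-1$, its dimension is $0\vert2$ in class CI/DIII and $1\vert2$ in class AI/AII. The reversed classes are analogous.

Suppose that $Q$ commutes with a point $\sigma$ of the body of the orbit. Then $Q$ preserves the eigenspaces of $\sigma$. An eigenspace with nonzero eigenvalue is purely even or purely odd, so $Q$ vanishes on it. Thus $\ker Q/\mathrm{im}\,Q$ has dimension at least $\gamma_1(n-a)\vert\gamma_2(m-b)$. By the table, $P_{nm}$ must be exceptional, with $n-a\le1$ and $m-b\le1$. Since $d(n-1,m)=d(n,m-1)=1$, this leaves only $(a,b)=(n-1,m-1)$.

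In all other cases, the vector field $Q$ has no zero on the orbit. Locally there is an odd function $\xi_\nu$ with $Q\xi_\nu$ invertible. Dividing $\xi_\nu$ by $Q\xi_\nu$, we may assume $Q\xi_\nu=1$. With a partition of unity, $\xi=\sum\chi_\nu\xi_\nu$ satisfies $Q\xi=1+\text{nilpotent}$. Hence $1=Q(\xi/Q\xi)$, and the invariant integral of this function is zero. $\square$

## III. Integral theorem for arbitrary functions on flat superspaces

Let $C^\epsilon_{ab}$ be the part of $C_{ab}$ where all nonzero $x_i$ and $t_j$ have modulus $>\epsilon$, and put

$$I^\epsilon_{ab}[G]=\int_{C^\epsilon_{ab}}J_{ab}(s)\,\mathcal O_{ab}G(s)\,ds.$$

In particular, $I^\epsilon_{nm}[G]=G(0)$. For $d(a,b)=0$ we set $c_{ab}=1$ if $P_{ab}$ is not exceptional. If it is exceptional, we set

$$c_{ab}=c_*=\frac3{2\sqrt2}+\frac{i\tau}{\sqrt2\,\pi}\ln\tan\frac\psi2,\qquad\tau=\gamma_1-\gamma_2.\tag{3.1}$$

Thus $\tau=-1$ for AI/AII and $\tau=1$ for AII/AI. The coefficients do not depend on $n$ and $m$.

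**Theorem 3.1 (Flat superspaces).** *Let $G$ be any superfunction on $P_{nm}$ whose coefficients are Schwartz functions. Then*

$$\int_PG\,d\sigma=\sum_{\substack{0\le a\le n,\ 0\le b\le m\\ d(a,b)=0}}c_{ab}\,\lim_{\epsilon\to0}\int_{C_{ab}^\epsilon}J_{ab}(s)\int_{K/M_{ab}}G(ksk^{-1})\,dk\,ds,\tag{3.2}$$

*and each limit exists. In the eight classes other than AI/AII and AII/AI, the integrals over $s$ converge absolutely without a cut-off.*

The term $a=b=0$ is the naive result of the change of variables. The others are the Efetov–Wegner terms.

**Proof:** We use induction on $n+m$, the case $n=m=0$ being trivial. Together with the theorem we prove

$$\sup_{\epsilon>0}|I^\epsilon_{ab}[G]|\le\|G\|\qquad\text{for }d(a,b)=0,\tag{3.3}$$

with some Schwartz seminorm. In the eight classes we prove this with the absolute value inside the integral over $s$.

*Step 1: away from the origin.* Let a nonzero point of the body be conjugate to a radial matrix in which exactly $n'$ of the $x_i$ and $m'$ of the $t_j$ vanish. Then $n'+m'<n+m$, and for small $\rho$ the point lies in the set $\Omega$ of Lemma 2.1. Let $G\in C_c^\infty(\Omega)$.

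The set $C_{ab}$ meets $\Omega$ only if $a\le n'$ and $b\le m'$. In that case, sorting the eigenvalues into large and small ones identifies $C_{ab}\cap\Omega$ with the set of $s''\oplus s'\in Z$ for which $s'$ lies in the set $C_{ab}$ of $P_{n'm'}$ and both blocks of $s''$ lie in their sets $C_{00}$. The sorting is a conjugation by $K_0$, so it preserves $ds$, $J_{ab}$ and the orbital integral.

We mark the objects belonging to the blocks by primes. Then $J_{ab}(s)=j(s)J''(s'')J'_{ab}(s')$, and Eq. (2.5) gives

$$J_{ab}(s)\,\mathcal O_{ab}G(s)=J''(s'')\int_{K''/M''}J'_{ab}(s')\,\mathcal O'_{ab}\big[\tilde G(ks''k^{-1}\oplus\,\cdot\,)\big](s')\,dk.\tag{3.4}$$

The integral over $K''/M''$ is an ordinary one. For $\epsilon<\rho$ the cut-off does not affect $s''$, and Weyl's formula for $\sigma''$ yields

$$I^\epsilon_{ab}[G]=\int I'^{\,\epsilon}_{ab}\big[\tilde G(\sigma''\oplus\,\cdot\,)\big]\,d\sigma''.$$

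By the induction hypothesis and dominated convergence, the limits exist. Their sum with the weights $c_{ab}$ is $\int\tilde G\,dz=\int G\,d\sigma$.

For $\epsilon<\rho$, the bound (3.3) and its absolute version are inherited through Eq. (3.4). For $\epsilon\ge\rho$ they are immediate, since $J_{ab}$ is bounded on bounded subsets of $C^\rho_{ab}$. A partition of unity now proves the theorem for all $G$ supported in a fixed compact set not containing the origin. For these $G$, the bound holds with a constant multiple of a $C^p$-norm.

*Step 2: scaling.* Choose a smooth function $\chi$ of the commuting variables, with compact support not containing the origin, such that $\sum_{l\in\mathbb Z}\chi(2^l\sigma)=1$ off the origin. Put

$$G_l(\sigma)=\chi(\sigma)\,G(2^{-l}\sigma),$$

where the Grassmann variables are scaled as well.

Let $d(a,b)=0$ and $(a,b)\neq(n,m)$. The roots vanishing on $C_{ab}$ are exactly those of $P_{ab}$. Hence $J_{ab}\,ds$ is homogeneous of degree $d(n,m)-d(a,b)=d$, and so is $d\sigma$. Therefore

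$$I^\epsilon_{ab}[G]=\sum_{l\in\mathbb Z}2^{-ld}\,I_{ab}^{2^l\epsilon}[G_l],\qquad\int G\,d\sigma=\sum_{l\in\mathbb Z}2^{-ld}\int G_l\,d\sigma.\tag{3.5}$$

In the first identity, sum and integral may be exchanged because $G$ decreases rapidly and only finitely many $l>0$ contribute for fixed $\epsilon$. The second is dominated convergence for the top coefficient of $G$.

For $l\to-\infty$, the norms $\|G_l\|_{C^p}$ decrease faster than any power of $2^{l}$. For $l\to\infty$ they are bounded, and they are $O(2^{-l})$ if $G(0)=0$. All these estimates are controlled by Schwartz seminorms of $G$.

Thus, if $d>0$ or $G(0)=0$, Step 1 bounds the terms in Eq. (3.5) by a summable sequence independent of $\epsilon$. This proves (3.3), and likewise its absolute version. We may let $\epsilon\to0$ termwise and apply Step 1 to each $G_l$, which proves Eq. (3.2). The term $(a,b)=(n,m)$ is absent or zero in these cases.

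*Step 3: the origin.* It remains to treat $d=0$. Put $\lambda=ie^{-i\psi}$ and $E=\exp(-\pi\lambda\,\mathrm{Str}\,\sigma^2)$. Step 2 applies to $G-G(0)E$, so we only have to consider $G=E$. We have $\int E\,d\sigma=1$ by Eq. (2.2), and $\mathcal O_{ab}E=v_{ab}E(s)$. If $P_{nm}$ is not exceptional, Lemma 2.3 removes every term except $E(0)=1$, and we are done.

Now let $P_{nm}$ be exceptional, so that $\mathrm{Str}\,1=\tau$. Besides the origin, only $(a,b)=(n-1,m-1)$ can contribute for an invariant integrand. It has $N(a,b)=0$ and $c_{ab}=1$. There are two nonzero eigenvalues $x$ and $y$. The roots linking them to the zero block cancel in Eq. (2.4), so $J_{ab}=(x-y)^{-2}$.

To find $v_{ab}$, we apply Step 2 to

$$F_*=\big[(\mathrm{Str}\,\sigma)^2-\tau\,\mathrm{Str}\,\sigma^2\big]E,\tag{3.6}$$

which vanishes at the origin. Differentiating Eq. (2.2), with $\kappa$ proportional to the unit matrix, gives $\int F_*\,d\sigma=\tau/2\pi\lambda$. On $C_{ab}$ we have $F_*(s)=2(x-y)^2E(s)$, because $\gamma_1\gamma_2=2$. We also have $\int E(s)\,ds=1/\lambda$. Hence

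$$v_{n-1,m-1}=\frac\tau{4\pi}.\tag{3.7}$$

It follows that

$$I_{n-1,m-1}^\epsilon[E]=-\frac{i\sqrt2\,\tau}{4\pi}A_\epsilon,\qquad A_\epsilon=\int_{|x|,|t|>\epsilon}\frac{e^{-\pi\lambda(\gamma_1x^2-\gamma_2y^2)}}{(x-y)^2}\,dx\,dy.\tag{3.8}$$

By Appendix A, $A_\epsilon$ is bounded and tends to $-i\pi\tau(3-2\sqrt2)+2\ln\tan(\psi/2)$. So $I^\epsilon_{n-1,m-1}[E]$ is bounded and tends to $1-c_*$. Adding $c_*E(0)$ gives $1$, as required. $\square$

The integral (3.8) is not absolutely convergent at $\epsilon=0$. Hence the last assertion of the theorem is false for AI/AII and AII/AI. The value of $c_*$ is tied to our choice of cut-off.

## IV. Integral theorem for arbitrary functions on curved superspaces

Let $\psi=\pi/2$, and let $\hat P_{nm}$ be the Riemannian symmetric superspace [9] with tangent space $P_{nm}$, realized by supermatrices $\Sigma\in\mathrm{GL}(W)$. Its body consists of the $e^\sigma$ with $\sigma$ in the body of $P$, and is the product of a noncompact and a compact symmetric space. A chart at $e^\sigma$ is $\xi\mapsto e^{\sigma/2}e^\xi e^{\sigma/2}$, with $\xi$ near $0$ in $P$. The invariant measure $d\Sigma$ equals $d\xi$ at $\xi=0$.

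These spaces include the domains of the superbosonization formula [14]. They also include Efetov's $\sigma$-model manifolds [2] with any equal number of retarded and advanced Green functions. We define

$$\hat J_{ab}(s)=J_{ab}(s)\prod_{\alpha(s)\ne0}\left(\frac{\sinh(\alpha(s)/2)}{\alpha(s)/2}\right)^{\mathrm{sdim}\,\mathfrak p_\alpha}.\tag{4.1}$$

**Theorem 4.1 (Curved superspaces).** *For every smooth superfunction $G$ with compact support on $\hat P_{nm}$,*

$$\int_{\hat P}G\,d\Sigma=\sum_{d(a,b)=0}c_{ab}\lim_{\epsilon\to0}\int_{C^\epsilon_{ab},\ |t_j|<\pi}\hat J_{ab}(s)\int_{K/M_{ab}}G(ke^sk^{-1})\,dk\,ds.\tag{4.2}$$

*Here $c_{ab}=3/(2\sqrt2)$ if $P_{ab}$ is exceptional, and $c_{ab}=1$ otherwise. The assertions of Theorem 3.1 on convergence remain valid.*

**Proof:** By a partition of unity we may work near the orbit of one point $e^{s_0}$, where $s_0$ is radial with $|t_j|\le\pi$. Let exactly $n'$ of its $x_i$ and $m'$ of its $t_j$ vanish. Choose $\rho<\pi$ below the moduli of all its nonzero entries. Let $Z$ consist of the matrices $\Sigma''\oplus e^{\sigma'}$, where the eigenvalues of $\sigma'\in P_{n'm'}$ have modulus $<\rho$, and all logarithms of the eigenvalues of $\Sigma''\in\hat P_{n-n',0}\times\hat P_{0,m-m'}$ have modulus $>\rho$.

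In the chart at $e^s$, conjugation has the differential

$$X\mapsto e^{-s/2}\,i[X,e^s]\,e^{-s/2}=-2i\sinh(\mathrm{ad}\,s/2)\,X.$$

So $\alpha$ is replaced by $2\sinh(\alpha/2)$. For $e^s\in Z$ with $|t_j|\le\pi$, an outer root is nonzero and its imaginary part has modulus $<2\pi$. Hence $\sinh(\alpha/2)\ne0$. The proof of Lemma 2.1 therefore applies and gives a function $\tilde G$ on $Z$ with the properties (2.5).

On the small block, the exponential map is an equivariant open embedding. Its Berezinian is the invariant function

$$b(\sigma')=\mathrm{Sdet}_{\mathfrak p'}\frac{\sinh(\mathrm{ad}\,\sigma'/2)}{\mathrm{ad}\,\sigma'/2}.$$

We apply Theorem 3.1 to $b(\sigma')\,\tilde G(\Sigma''\oplus e^{\sigma'})$ and integrate over $\Sigma''$. The bound (3.3) allows us to exchange this integration with the limit.

The matrix $\Sigma''$ is an ordinary one. Outside a set of measure zero, it is uniquely of the form $ke^{s''}k^{-1}$ with $k\in K''/M''$, $s''$ ordered as in $C_{00}$ and $|t_j|<\pi$. The Jacobian of these coordinates, the outer roots, $b$ and $J'_{ab}$ together give $\hat J_{ab}$. As in Eq. (3.4), the result is Eq. (4.2). Absolute convergence in the eight classes is inherited in the same way. $\square$

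## V. Applications

### A. Invariant functions and supermatrix Bessel functions

An invariant factor can be taken out of every orbital integral. Thus Theorem 3.1 and the bound (3.3) give a global form of Eq. (1.1).

**Corollary 5.1.** *Let $F$ be smooth and invariant on $P$. Let $g$ be a smooth function of the commuting variables such that $Fg$ is a Schwartz superfunction. Then*

$$\int_{P_0}g\int F\,d\eta=\sum_{d(a,b)=0}c_{ab}\lim_{\epsilon\to0}\int_{C^\epsilon_{ab}}F(s)\,J_{ab}(s)\,\mathcal O_{ab}g(s)\,ds,\tag{5.1}$$

*with $\mathcal O_{ab}g$ given by Eq. (2.6). Outside AI/AII and AII/AI, if $g$ is a Schwartz function, the modulus of this expression is at most $\|g\|\sup_s|F(s)|$, for a Schwartz seminorm independent of $F$.*

If $g$ has compact support in the union of the orbits through $C_{00}$, only $a=b=0$ contributes, and partial integration returns Eq. (1.1). Equation (5.1) also holds across the singular set, and it contains no derivative of $F$.

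Now take $g=e^{\mathrm{Str}\,\sigma\kappa}$ with even $\kappa$. Then $\overline g=\phi(z,\kappa)$ is, up to the volume factor, the product of the ordinary matrix Bessel functions of the two diagonal blocks. Since $\Delta_Cg=\mathrm{Str}\,\kappa^2\,g$, Theorem 2.2 gives

$$\Phi_{ab}(s,\kappa):=\int_{K/M_{ab}}e^{\mathrm{Str}\,ksk^{-1}\kappa}\,dk=\frac{(\Delta_Y-\mathrm{Str}\,\kappa^2)^L}{L!(4\pi)^L}\Big[\delta(\eta')\,V^2\,\phi(z,\kappa)\Big]\Big|_{\sigma'=0}.\tag{5.2}$$

For $a=b=0$ there is no $\sigma'$, we have $\Delta_Y=\Delta_{S,r}$, and $\Phi_{00}$ is the supermatrix Bessel function of Ref. [15]. This case has the shape of Berest's formula for Calogero–Moser eigenfunctions; see Ref. [16] for the shift operators of the deformed systems.

For $\mathrm{UOSp}(n/2m)$-symmetric supermatrices we have $L=nm$. Let

$$B(s)=\frac{\prod_{i<j}|x_i-x_j|\,\prod_{i<j}(y_i-y_j)^4}{\prod_{i,j}(x_i-y_j)^2},$$

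where all products, here and below, run over the nonzero eigenvalues. With the limit $\epsilon\to0$ understood, Eq. (5.1) becomes

$$\int Fe^{\mathrm{Str}\,\sigma\kappa}d\sigma=\sum_{b\ge0}\int_{C_{2b,b}}F\,\Phi_{2b,b}\,B\,ds+c_*\sum_{b\ge1}\int_{C_{2b-1,b}}F\,\Phi_{2b-1,b}\,B\,\frac{\prod_jy_j^2}{\prod_i|x_i|}\,ds.\tag{5.3}$$

The sums run over the index pairs not exceeding $(n,m)$. The first sum is the analogue of Kieburg's Hermitian terms [5]. The second has no Hermitian counterpart. For $\mathrm{UOSp}(2/2)$ we get a threefold integral, a line integral and the value at the origin, which is the structure met in Sec. V A of Ref. [4].

### B. Cauchy-like integral theorems

**Corollary 5.2.** *An identity $\int F\,d\sigma=\mathrm{const}\cdot F(0)$ holds for all invariant Schwartz superfunctions on $P_{nm}$ if and only if $d=0$ and $P_{nm}$ is not exceptional. The constant is then one. On every exceptional space,*

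$$\int F\,d\sigma=c_*F(0)+\frac\tau{4\pi}\lim_{\epsilon\to0}\int_{C^\epsilon_{n-1,m-1}}\frac{F(s)}{(x-y)^2}\,ds.\tag{5.4}$$

**Proof:** For $d>0$, the Gaussians (2.2) with $\kappa=0$ have the same value at the origin but different integrals. For $d=0$, both formulas follow from Theorem 3.1, Lemma 2.3 and Eq. (3.7). On an exceptional space, the function (3.6) vanishes at the origin and has a nonzero integral. $\square$

The positive statement is a case of localization [13], and for $\mathrm U(k/k)$ and $\mathrm{UOSp}(2k/2k)$ it is the theorem of Refs. [3,4]. Reference [4] proves the failure for $\mathrm{UOSp}(1/2)$ and asks why $\mathrm{UOSp}(2k-1/2k)$ should differ, although it has as many commuting as anticommuting variables. The reason is Eq. (3.7): one family of contributing orbits has nonzero volume, for every $k$.

## VI. Remarks and conclusions

A block of zero eigenvalues produces an Efetov–Wegner term exactly when its matrix space has superdimension zero. The coefficient depends on that block alone. It does not depend on the size of the surrounding supermatrix or on the curvature.

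We have treated one family of arbitrary rank in each of the ten classes. Rectangular off-diagonal blocks, and in particular the supervectors of Ref. [4], are not covered. For them $d$ can be negative, so Step 2 of the proof of Theorem 3.1 would require higher Taylor coefficients at the origin. Rank one spaces of this kind are treated in Ref. [8]. Finally, Eq. (5.2) reduces the orthosymplectic Bessel functions to the ordinary ones but does not evaluate the latter.

## Appendix A: On the integral which fixes the exceptional coefficient

**Lemma A.1.** *Let $r=\sqrt{\gamma_2/\gamma_1}$. The integral $A_\epsilon$ in Eq. (3.8) is bounded for $\epsilon>0$, and*

$$\lim_{\epsilon\to0}A_\epsilon=i\pi\,\frac{r-1}{r+1}+2\ln\tan\frac\psi2.$$

In the exceptional classes $r=2^{-\tau/2}$, so $(r-1)/(r+1)=-\tau(3-2\sqrt2)$.

**Proof:** Put $\omega=e^{i\psi}$ and $x=ut$. The symmetry $(x,t)\to(-x,-t)$ gives

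$$A_\epsilon=2\omega\int_{\mathbb R}\frac{du}{(u-\omega)^2}\int_{t_0}^\infty e^{-\zeta t^2}\frac{dt}t,$$

with $t_0=\epsilon\max(1,|u|^{-1})$ and $\zeta=\pi\lambda\gamma_1(u^2-r^2\omega^2)$. We have $\mathrm{Re}\,\zeta>0$. The inner integral equals

$$-\ln t_0-\tfrac12\ln\zeta+\mathrm{const}+\tfrac12\int_0^{\zeta t_0^2}\frac{1-e^{-w}}w\,dw.$$

The last term is $O(\ln(1+|\zeta|t_0^2))$, so its contribution tends to zero by dominated convergence. Terms independent of $u$ drop out, because $\int_{\mathbb R}(u-\omega)^{-2}du=0$. Hence

$$\lim_{\epsilon\to0}A_\epsilon=2\omega\int_{-1}^1\frac{\ln|u|}{(u-\omega)^2}\,du-\omega\int_{\mathbb R}\frac{\ln(u-r\omega)+\ln(u+r\omega)}{(u-\omega)^2}\,du.$$

Partial integration turns the first term into

$$2\int_{-1}^1\frac{du}{u-\omega}=i\pi+2\ln\tan\frac\psi2.$$

In the second term, $\ln(u-r\omega)$ contributes nothing, as we may close the contour in the lower half plane. For $\ln(u+r\omega)$ we close it in the upper half plane, and the residue at $\omega$ contributes $-2\pi i/(1+r)$. The sum is the stated limit.

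Finally, $A_\epsilon$ is continuous in $\epsilon$ and tends to zero for $\epsilon\to\infty$, so it is bounded. $\square$
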